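\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TRANS}[Theorem]{Transport Lemma}
\newtheorem{EXT}[Theorem]{Extension Lemma}
\newtheorem{CONT}[Theorem]{Contact Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\inte}{\operatorname{int}}

\title[Apparent horizons and the area theorem]{Apparent horizons and the area theorem without cosmic censorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the region swept out by the trapped regions of all Cauchy hypersurfaces of a spacetime. Assuming only global hyperbolicity, the null energy condition and an asymptotically flat end, we prove that its boundary is a null hypersurface that obeys Hawking's area theorem. We then prove that this entire hypersurface is a limit of apparent horizons, provided that the apparent horizons of one sequence of late slices are nondegenerate. The approximating horizons are obtained by drawing a marginally outer trapped surface into the past along light rays, in such a way that it stays stable and outermost.
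\end{abstract}
\maketitle

Throughout this paper $(L^{n+2},h)$, $n\geq2$, is a smooth globally hyperbolic spacetime satisfying the null energy condition, $Ric(l,l)\geq0$ for all null vectors $l$. A \textit{slice} is a smooth spacelike Cauchy hypersurface $M\subset L$. We write $\vec n$ for its future unit normal and $K$ for its second fundamental form. A hypersurface $\Sigma^n\subset M$ with outer unit normal $\nu$ has null mean curvature
\begin{equation*}
\theta^+_\Sigma=H+P,\qquad H=\operatorname{div}_\Sigma\nu,\quad P=\operatorname{tr}_\Sigma K,
\end{equation*}
which is its expansion along $\nu+\vec n$. It is a \textit{marginally outer trapped surface} (MOTS) if $\theta^+=0$. We call a MOTS \textit{strictly stable} if some outward variation in $M$ increases $\theta^+$ to first order at every point, see \cite{AMS}.

MOTS serve two purposes in general relativity, and both motivated the inverse null mean curvature flow of Moore \cite{Mo}. They enter the Penrose inequality, of which a general proof has recently been announced \cite{OAI}, and they are used as the boundaries of black holes. In the second role they have two well known defects. The outermost MOTS of a slice depends on the slice \cite{WI,SK}. Moreover, the area laws known for MOTS \cite{Ha,AK,BE} require a smooth tube of such surfaces and a sign for the ingoing expansion, whereas the outermost MOTS jumps \cite{AMMS} and no such sign is available in general. The event horizon has neither defect. However, Hawking's area theorem \cite{HE,CDGH} rests on a form of cosmic censorship, either a regular conformal infinity or completeness of the generators.

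Eardley \cite{Ea} proposed to consider the MOTS of all slices at once, and conjectured that the outer boundary of the region they fill is the event horizon when the black hole settles down to a nonextremal state. Our aim is to understand this boundary in its own right, with no assumption on the long time behaviour of the spacetime.

We work with a weak notion of trapping. A compact set $Y\subset M$ is \textit{trapped} if every smooth piece of hypersurface in $M$ that passes through a point $y\in Y$, and whose outer side is disjoint from $Y$, satisfies $\theta^+(y)\leq0$. A smooth compact domain is trapped precisely if $\theta^+\leq0$ on its boundary. We define
\begin{equation*}
\T:=\bigcup_{M}\ \bigcup_{Y\subset M\text{ trapped}}\inte_MY,\qquad\Hh:=\partial\T,
\end{equation*}
where $M$ ranges over all slices. A slice has an \textit{untrapped end} if, outside a compact set, it is foliated by the level sets of a proper function, and these have $\theta^+>0$. Every asymptotically flat slice has this property.

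\begin{Theorem}[Area theorem]\label{area}
Suppose that some slice of $L$ has an untrapped end. Then $\T$ is an open future set whose closure contains every trapped set. Its boundary $\Hh$ is an achronal Lipschitz hypersurface, and each point of $\Hh$ is the initial point of a future inextendible null geodesic contained in $\Hh$. For any two slices with $M\subset I^-(M')$,
\begin{equation*}
|\Hh\cap M|\leq|\Hh\cap M'|.
\end{equation*}
\end{Theorem}

Here $|\cdot|$ is $n$-dimensional Hausdorff measure. The generators of $\Hh$ may be incomplete, and $L$ may have naked singularities in its causal boundary.

The deeper question is how much of $\Hh$ can be seen by the surfaces that are actually used to locate black holes, namely the \textit{outermost} MOTS of slices. We say that $M$ has a \textit{nondegenerate apparent horizon} $\Sigma$ if it has a largest trapped set $D$, and $D$ is a smooth domain whose boundary $\Sigma$ is a strictly stable MOTS. Then $\Sigma$ is the outermost MOTS in the sense of \cite{AM,Ei}. A strictly stable MOTS bounding a compact domain is of this kind if, for instance, its exterior is foliated by compact surfaces with $\theta^+>0$. A sequence of slices $M_j$ is \textit{exhausting} if each compact set lies in $I^-(M_j)$ for all large $j$. Sets $\Sigma_k$ \textit{converge} to a closed set if each of its points is a limit of points $x_k\in\Sigma_k$, and it contains all accumulation points of such sequences. Our main result is the following.

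\begin{Theorem}\label{main}
Suppose that $L$ has an exhausting sequence of slices with nondegenerate apparent horizons. Then there is a sequence of slices whose apparent horizons are nondegenerate and converge to $\Hh$.
\end{Theorem}

Thus a single apparent horizon, of dimension $n$, can approximate an arbitrarily large compact part of the $(n+1)$-dimensional hypersurface $\Hh$, including parts that lie in a flat region of spacetime. Theorem \ref{main} follows from a statement about one slice. If $D$ is the largest trapped set of $M$, we put
\begin{equation*}
E:=\overline{M\setminus D},\qquad\N(M):=\partial J^-(E)\setminus(E\setminus\partial D).
\end{equation*}
For smooth $D$, the set $\N(M)$ is the outgoing light front of $\partial D$, continued into the past up to its cut locus. We fix a complete Riemannian metric on $L$ in order to measure distances.

\begin{Theorem}\label{one}
Let $M$ have a nondegenerate apparent horizon. For each $\varepsilon>0$ and each compact set $\mathcal K\subset\N(M)$ there is a slice, equal to $M$ outside a compact set, with a nondegenerate apparent horizon that lies within distance $\varepsilon$ of $\N(M)$ and passes within distance $\varepsilon$ of every point of $\mathcal K$.
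\end{Theorem}

The picture of a MOTS with a thin, almost null tendril is due to Eardley \cite{Ea}, who announced an argument for his conjecture under assumptions on the final state. Ben-Dov \cite{BD} constructed outer trapped surfaces with tendrils through every point inside the event horizon of a Vaidya spacetime, and noted that the boundary of the region containing such surfaces was not known to be a hypersurface in general. Neither work shows that a surface with a tendril can be outermost in a slice, and this is the main difficulty.

To explain it, let us move a MOTS into the past along its generators by an amount $\varphi$. A spacelike slice through the new surface must fill in the tendril at a rate of at least $|\nabla\varphi|^2$ as one moves outwards, and this acts as a negative potential in the stability operator. In the physical dimension $n=2$ the Green's function is logarithmic, and a deep tendril living on a single small scale destroys stability. We therefore spread $\varphi$ over all scales between $\rho^{3/2}$ and $\rho$. As $\rho\to0$ the admissible depth becomes independent of the slice, so that the construction can be repeated. As in \cite{Mo}, the surfaces come in a family governed by their null mean curvature, but here the slice that they sweep out is itself unknown.

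We do not prove that $\Hh$ is the event horizon in general, and in Theorem \ref{main} nondegeneracy is a hypothesis. Nothing below uses \cite{OAI}.

Section \ref{s1} collects the properties of trapped sets, and Section \ref{s2} contains the proof of Theorem \ref{area}. In Section \ref{s3} we study the light rays along which the horizon will be moved. Section \ref{s4} solves the elliptic problem for one tendril, and Section \ref{s5} constructs a slice from the solution. Theorems \ref{main} and \ref{one} are proved in Section \ref{s6}, and applications follow in Section \ref{s7}.

\section{Trapped sets and their propagation}\label{s1}
We use the standard facts on causality and focal points from \cite[Chapters 10 and 14]{ON}. Along an affinely parametrised generator of a smooth null hypersurface, the null second fundamental form $A$ satisfies the Riccati equation $A'=-A^2-\mathsf R$, where $\mathsf R$ is the tidal curvature. Hence
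\begin{equation}\label{ray}
(\operatorname{tr}A)'=-|A|^2-Ric(l,l)\leq0.
\end{equation}
At a given point, $\operatorname{tr}A$ is a positive multiple of $\theta^+$ for every spacelike section through that point. A \textit{piece} through $x$ is a local hypersurface $\{f=0\}$ of a slice, with $df\neq0$, inner side $\{f<0\}$ and outer side $\{f>0\}$. The arguments of this section adapt Perron's method and the support hypersurface technique of \cite{Ga}. For smooth domains, Corollary \ref{prop} is closely related to a result of \cite{AMMS}.

\begin{Lemma}\label{largest}
A slice with an untrapped end has a largest trapped set, possibly empty. If $D$ is the largest trapped set of a slice, then every piece through a point $y\in E$ whose inner side lies in $D$ has $\theta^+(y)\geq0$.
\end{Lemma}
\begin{proof}
A trapped set cannot meet the foliated end, as one sees from the outermost leaf that meets it. So the closure $D$ of the union of all trapped sets is compact. Suppose that a piece through $y\in D$ has outer side disjoint from $D$ and $\theta^+(y)>0$. Subtracting $\varepsilon|x-y|^2$ from $f$, we may assume that $f<0$ on $D\setminus\{y\}$ in a small closed ball $B$ about $y$. If a trapped set $Y$ comes close enough to $y$, the maximum of $f$ on $Y\cap B$ is attained near $y$. The level set of $f$ through that point has $\theta^+>0$, which is impossible. Thus $D$ is trapped.

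For the second statement suppose that $\theta^+(y)<0$, and put $\tilde f=f+\varepsilon|x-y|^2$. For small $\varepsilon$, the level sets of $\tilde f$ have $\theta^+<0$ in a small closed ball $B$. For small $c>0$ the set $\{\tilde f\leq c\}\cap\partial B$ lies in $\inte D$. Then $D\cup(\{\tilde f\leq c\}\cap B)$ is trapped and contains a neighbourhood of $y$, which contradicts $y\in E$.
\end{proof}

\begin{TRANS}\label{transport}
Let $M,M'$ be slices, and consider a piece in $M$ through $x$, with inner side $\Omega^-$ and outer side $\Omega^+$.
\begin{enumerate}
\item[$(i)$] Suppose that $\theta^+(x)<0$, that $y\in M'\cap J^+(x)\setminus I^+(\Omega^-)$, and that $M'\subset J^+(M)$ near $y$. Then there is a piece in $M'$ through $y$ with $\theta^+(y)<0$ and inner side contained in $J^+(\Omega^-)$.
\item[$(ii)$] Suppose that $\theta^+(x)>0$, that $y\in M'\cap J^-(x)\setminus I^-(\Omega^+)$, and that $M'\subset J^-(M)$ near $y$. Then there is a piece in $M'$ through $y$ with $\theta^+(y)>0$ and outer side contained in $J^-(\Omega^+)$.
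\end{enumerate}
\end{TRANS}
\begin{proof}
Part $(ii)$ is the time reverse of $(i)$ with the two sides exchanged. In $(i)$, since $y\notin I^+(\Omega^-)$, the point $y$ lies on the outgoing null geodesic normal to the piece at $x$, and there is no focal point before $y$. We allow $y=x$. Adding $\varepsilon|\cdot-x|^2$ to $f$ shrinks $\Omega^-$, preserves $\theta^+(x)<0$, and strictly increases $A$ at $x$. After this change there is no focal point up to and including $y$. The outgoing null hypersurfaces of the level sets $\{f=c\}$ then foliate a neighbourhood of $y$. The leaf $c=0$ cuts $M'$ in a piece with $\theta^+(y)<0$, by (\ref{ray}). Its inner side is covered by the leaves $c<0$ and lies in $J^+(M)$, hence in $J^+(\Omega^-)$.
\end{proof}

\begin{Corollary}\label{prop}
If $Y$ is a trapped set in some slice and $Y\subset I^-(M)$, then $J^+(Y)\cap M$ is trapped in $M$.
\end{Corollary}
\begin{proof}
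The set is compact. If a piece through one of its points $x$ violated the definition, then Lemma \ref{transport}$(ii)$, applied to a point $y\in Y\cap J^-(x)$, would give a piece violating the definition for $Y$.
\end{proof}

\begin{EXT}\label{ext}
Let $F\subset L$ be a closed, acausal, spacelike hypersurface with boundary that coincides with a slice $M$ outside a compact set. Then $F$ lies in a slice that coincides with $M$ outside a compact set.
\end{EXT}
\begin{proof}
We use two theorems of Bernal and S\'anchez \cite{BS}. First, $L=\R\times M$, where the first coordinate $t$ is a temporal function with Cauchy level sets, the $\R$-lines are timelike, and $M=\{t=0\}$. Second, every compact acausal spacelike hypersurface with boundary, connected or not, lies in a slice.

Choose smooth compact domains $\Omega\subset\inte\Omega'\subset M$ such that $F$ and $M$ agree outside $\R\times\inte\Omega$. Extend $F\cap(\R\times\Omega')$ to a slice. This slice is a graph $\{t=w\}$ with $w=0$ on $\Omega'\setminus\Omega$. Redefine $w$ to be zero outside $\Omega$. The new graph is spacelike and contains $F$. Along a future directed causal curve, $t-w$ has positive derivative at each of its zeros. Since $w$ is bounded, every inextendible causal curve meets the graph exactly once.
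\end{proof}

\section{The area theorem}\label{s2}
We first show that any one exhausting sequence determines $\T$.

\begin{Proposition}\label{indep}
Let $M_j$ be an exhausting sequence of slices with largest trapped sets $D_j$ and exteriors $E_j$, and put $\T_j:=I^-(M_j)\setminus J^-(E_j)$. Then $\T_j\subset\T$, and each point of $\T$ has a neighbourhood that lies in $\T_j$ for all large $j$. Moreover $I^+(Y)\subset\T$ for every trapped set $Y$.
\end{Proposition}
\begin{proof}
Let $p\in\T_j$. For a small closed acausal spacelike disc $\Delta$ through $p$, the set $J^+(\Delta)\cap M_j$ is a compact subset of $\inte D_j$. Let $\Omega\subset\inte D_j$ be a smooth compact domain containing it in its interior. Then $\Delta\cup\overline{M_j\setminus\Omega}$ is acausal, and lies in a slice $M'$ by Lemma \ref{ext}. The compact set $M'\setminus(M_j\setminus D_j)$ agrees with $D_j$ near its boundary, so it is trapped. It contains $p$ in its interior, so $p\in\T$.

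Now let $Y\subset M$ be trapped. By Corollary \ref{prop}, $J^+(Y)\cap M_j\subset D_j$ for large $j$. If $p\in I^+(Y)$, choose $p'\in Y\cap I^-(p)$. If $p\in\inte_MY$, choose $p'\in I^-(p)$ with $J^+(p')\cap M\subset Y$. In both cases the relatively open set $I^+(p')\cap M_j$ lies in $D_j$ for large $j$. Hence any precompact neighbourhood of $p$ in $I^+(p')$ lies in $\T_j$ for large $j$.
\end{proof}

We recall what is needed from the work of Chru\'sciel, Delay, Galloway and Howard \cite[Theorems 2.2 and 6.1]{CDGH}. Let $\Hh$ be a closed achronal hypersurface, each point of which starts a future inextendible null geodesic in $\Hh$. Then $\Hh$ is locally a semiconvex graph. It therefore has a second order Taylor expansion at almost every point, from which a null expansion $\theta_{Al}$ is computed. If $\theta_{Al}\geq0$ almost everywhere, then $|\Hh\cap M|\leq|\Hh\cap M'|$ for any two disjoint achronal spacelike hypersurfaces with $\Hh\cap M\subset J^-(\Hh\cap M')$.

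\begin{proof}[Proof of Theorem \ref{area}]
Let $M_0$ have an untrapped end. Given a compact set $\mathcal K$, choose a slice $M'$ with $\mathcal K\cup M_0\subset I^-(M')$. Choose a smooth compact domain $\Omega'\subset M'$ containing $J^+(\mathcal K)\cap M'$, and a smooth compact domain $\Omega\subset M_0$ containing $J^-(\Omega')\cap M_0$ in its interior. By Lemma \ref{ext}, $\Omega'\cup\overline{M_0\setminus\Omega}$ lies in a slice. This slice has an untrapped end and has $\mathcal K$ in its past. So a sequence as in Proposition \ref{indep} exists. That proposition shows that $\T$ is an open future set whose closure contains all trapped sets. In particular $\Hh$ is an achronal Lipschitz hypersurface.

Let $p\in\Hh$. For large $j$ there is a causal curve from $p$ to $E_j$, and it avoids $\T_j$. A limit of these curves is future inextendible, and it avoids $\T$ by Proposition \ref{indep}. It stays in $\overline\T$ because $\T$ is a future set. So it lies in $\Hh$, and it is a null geodesic since $\Hh$ is achronal.

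It remains to prove that $\theta_{Al}\geq0$. Suppose that $\Hh$ has a second order expansion at $p$ with $\theta_{Al}(p)<0$, and let $M$ be a slice through $p$. Adding a small quadratic term to the Taylor polynomial, we obtain a smooth function $f$ on a small closed ball $B\subset M$ about $p$ with the following properties: $f(p)=0$, all level sets of $f$ have $\theta^+<0$, and $\{f\leq0\}\setminus\{p\}\subset\T$. For large $j$ we have $B\subset I^-(M_j)$ and $\{f\leq0\}\cap\partial B\subset\T_j$. Since $p\notin\T_j$, the minimum of $f$ on $B\setminus\T_j$ is attained at an interior point $x$. The level set through $x$ is a piece whose inner side $\Omega^-$ lies in $\T_j$, so that $J^+(\Omega^-)\cap M_j\subset\inte D_j$. Choose $y\in E_j\cap J^+(x)$. Lemma \ref{transport}$(i)$ gives a piece through $y$ with $\theta^+(y)<0$ and inner side in $D_j$. This contradicts Lemma \ref{largest}.
\end{proof}

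\section{Contact rays}\label{s3}
From now on $M$ has a nondegenerate apparent horizon $\Sigma=\partial D$ with exterior $E$. A \textit{contact ray} of $E$ is a future directed, affinely parametrised null geodesic $\gamma:[t_0,t_1]\to L$ such that
\begin{equation*}
J^+(\gamma(t_0))\cap E=\{\gamma(t_1)\}.
\end{equation*}
Its endpoint $x_0:=\gamma(t_1)$ lies on $\Sigma$, and $\gamma'(t_1)$ is an outgoing null normal there. Contact rays lie in $\N(M)$. Two of them are either disjoint or lie on the same geodesic. Conversely, every $p\in\N(M)\setminus\Sigma$ is joined to $\Sigma$ by a null geodesic, and each proper final segment of this geodesic is a contact ray. Indeed, otherwise a broken causal curve from $p$ to $E$ would give $p\in I^-(E)$.

\medskip
\textbf{Constants.} We will modify the slice many times, so it is essential to know which constants depend on it. We fix a compact family $\mathcal G$ of parametrised null geodesic segments, with parameter length bounded away from zero, and assume that $\gamma\in\mathcal G$. Constants $c,C,\delta_0$ are \textit{uniform}: they depend only on $\mathcal G$ and $(L,h)$. Constants $c_*,C_*$ may also depend on $M$, $\gamma$ and the coordinates chosen below.

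\medskip
\textbf{Coordinates.} By strict stability there are coordinates $(s,z)\in(-s_0,s_0)\times\Sigma$ on a neighbourhood of $\Sigma$ in $M$, with $s\geq0$ on $E$, such that the null mean curvature of the level sets of $s$ has positive $s$-derivative. We normalise outgoing null normals as $l=c_*(\nu+\vec n)$, with $c_*$ chosen so that $l=\gamma'(t_1)$ at $x_0$, and measure expansions with respect to $l$. We scale $s$ so that $ds=h(l,\cdot)$ on $T_{x_0}M$. Near $x_0$ we use normal coordinates $x$ of $\Sigma$ centred at $x_0$. If $A_0$ is the null second fundamental form of $\Sigma$ at $x_0$, then that of a graph $\{s=u(x)\}$ with $u(0)=0$ and $\nabla u(0)=0$ is $A_0-\nabla^2u(0)$.

\begin{CONT}\label{contact}
We have $|A_0|\leq C$. Moreover, there is a uniform $c>0$ with the following property. Let $t_0<t_0'<t_1$ and $\beta<c(t_0'-t_0)$. Let $u_k\to0$ in $C^1(\Sigma)$ be smooth functions with $\nabla^2u_k\geq-\beta$ on a fixed neighbourhood of $x_0$. Let $y_k\to x_0$ be points of $\{s=u_k\}$, and let $\gamma_k$ be the geodesic with $\gamma_k(t_1)=y_k$ whose tangent there is the null normal $l$ of this graph. Then for large $k$, the restriction of $\gamma_k$ to $[t_0',t_1]$ is a contact ray of the closed exterior $E_k$ of the graph.
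\end{CONT}
\begin{proof}
For $t_0<t<t_1$ the points $\gamma(t)$ and $x_0$ are not conjugate, since $x_0\notin I^+(\gamma(t_0))$. So the future light cone of $\gamma(t)$ cuts $M$ near $x_0$ in a smooth graph $\{s=v^t(x)\}$, with null second fundamental form $A^t$ at $x_0$. This graph meets $E$ only at $x_0$, so $v^t\leq0$ and $A^t\geq A_0$. For a small uniform $\kappa$ we have $A^{t_1-\kappa}\leq2/\kappa$. Since $\operatorname{tr}A_0=0$, it follows that $|A_0|\leq C$.

Write $A^t=\mathsf J'\mathsf J^{-1}$ at $t_1$, where $\mathsf J$ is the Jacobi tensor with $\mathsf J(t)=0$ and $\mathsf J'(t)=I$. The Wronskian of $\mathsf J$ and $\partial_t\mathsf J$ is constant, which gives
\begin{equation*}
\partial_tA^t=(\mathsf J^{-1})^T\mathsf J^{-1}\geq c.
\end{equation*}
Therefore $\nabla^2v^{t_0'}(0)=A_0-A^{t_0'}\leq-c(t_0'-t_0)$.

Put $q_k=\gamma_k(t_0')$. The compact sets $J^+(q_k)\cap E_k$ shrink to $\{x_0\}$. Suppose that, along a subsequence, they contain points $z_k\neq y_k$. Moving $z_k$ in the direction of increasing $s$ if necessary, we may assume that $z_k\in\partial J^+(q_k)$. The null geodesics from $q_k$ to $z_k$ subconverge to a null geodesic from $\gamma(t_0')$ to $x_0$. This limit is $\gamma$, again because $x_0\notin I^+(\gamma(t_0))$. Hence $y_k$ and $z_k$ both lie on a section $\{s=v_k\}$ of the light cone of $q_k$, where $v_k\to v^{t_0'}$ smoothly near $x_0$. The function $u_k-v_k$ vanishes to first order at $y_k$, because both graphs are orthogonal to $\gamma_k$. It is strictly convex on a fixed neighbourhood of $x_0$. Thus $v_k<u_k$ at $z_k$, which contradicts $z_k\in E_k$.
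\end{proof}

\section{The elliptic problem for a tendril}\label{s4}
Consider a graph $\{s=u(z)\}$ whose $2$-jet at $z$ is $(s,z,p,Q)$. Let $\Theta(\tau;s,z,p,Q)$ be the expansion of its outgoing null hypersurface at the point reached by following the generator into the past for affine parameter $\tau$. In local coordinates
\begin{equation*}
\Theta(0;s,z,p,Q)=-a(s,z,p):Q+b(s,z,p),\qquad a(0,x_0,0)=I.
\end{equation*}
The level sets of $s$ have expansion $\vartheta(s,z):=b(s,z,0)$, where $\vartheta(0,\cdot)=0$ and $\partial_s\vartheta>0$. The linearisation $\mathcal L$ of $\Theta(0;\cdot)$ at $u=0$ has positive zero order coefficient $\partial_s\vartheta$. It is therefore an isomorphism $W^{2,p}(\Sigma)\to L^p(\Sigma)$ for $1<p<\infty$.

For $(s,x,p)$ near zero, $|Q|\leq1$ and $0\leq\tau\leq\delta_0$, equation (\ref{ray}) gives
\begin{equation}\label{W}
\Theta(\tau;\cdot)=\Theta(0;\cdot)+\tau W(\tau;\cdot),\qquad W\geq0.
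\end{equation}
At $(s,x,p)=0$ the smooth function $W$ is determined by the Riccati equation along $\gamma$ with initial value $A_0-Q$. By Lemma \ref{contact}, $W$ and its derivatives in $(\tau,Q)$, up to any fixed order, are thus bounded by uniform constants. The derivatives that involve $(s,x,p)$ are bounded by $C_*$.

\medskip
\textbf{The profile.} Fix a smooth convex function $\chi\geq0$ with $\chi=0$ on $(-\infty,1]$ and $\chi(3/2)=1$. For $0<\delta\leq\delta_0$, large $\Lambda$ and $\lambda\geq0$ we put
\begin{equation}\label{profile}
\rho:=e^{-\Lambda},\qquad\varrho^2:=|x|^2+\frac\lambda\Lambda+\rho^3,\qquad\varphi:=\delta\,\chi\Bigl(\frac{\log(1/\varrho)}{\Lambda}\Bigr).
\end{equation}
Then $0\leq\varphi\leq\delta$, with $\varphi=\delta$ at $(\lambda,x)=(0,0)$, and $\varphi=0$ if $|x|\geq\rho$ or $\lambda\geq\Lambda\rho^2$. A dot denotes $\partial_\lambda$. Let $\mu:=\delta\chi'/\Lambda$. Since $\chi\leq\chi'$ on $[1,3/2]$, we have
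\begin{equation}\label{mu}
\dot\varphi=-\frac{\mu}{2\Lambda\varrho^2},\qquad|\nabla\varphi|=\frac{\mu|x|}{\varrho^2},\qquad\varphi\leq\Lambda\mu\leq C\delta.
\end{equation}
We also put $d(x):=|x|+\rho^{3/2}\leq2\varrho$. The depth $\delta$ is kept fixed while $\Lambda\to\infty$. No constant depends on $\Lambda$ or $\lambda$.

For each $\lambda$ we look for a graph $\{s=\lambda+U\}$ which, after being moved into the past by $\varphi$, has the same expansion as $\{s=\lambda\}$:
\begin{equation}\tag{$*$}
\Theta(\varphi;\lambda+U,z,\nabla U,\nabla^2U)=\vartheta(\lambda,z)\quad\text{on }\Sigma.
\end{equation}

\begin{Proposition}\label{pde}
If $\delta_0$ is small and $\Lambda$ is large, then $(*)$ has a solution $U$ which is smooth in $(\lambda,z)\in[0,s_0)\times\Sigma$, vanishes for $\lambda\geq\Lambda\rho^2$, and has the following properties.
\begin{enumerate}
\item[$(i)$] As $\Lambda\to\infty$, $U\to0$ in $C^1(\Sigma)$ and in $C^2_{loc}(\Sigma\setminus\{x_0\})$, uniformly in $\lambda$.
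\item[$(ii)$] $-C\delta^2\leq\nabla^2U\leq C\delta$ on a fixed neighbourhood of $x_0$.
\item[$(iii)$] $|\dot U|\leq1/2$ on $\Sigma$, and $|\nabla\dot U|\leq C\delta/(\Lambda d)$ on $B_\rho$.
\end{enumerate}
\end{Proposition}

The function $\varphi$ has no uniform modulus of continuity, but the sum of its oscillations over all dyadic annuli is of order $\delta$. We use a norm that records this fact. The idea is close to the Dini mean oscillation condition of Dong and Kim \cite{DK}.

Let $\alpha=1/6$ and $r_k=2^{1-k}\rho$, and let $k_0$ be the first index with $r_{k_0}\leq\rho^{3/2}$. Put $Z_k=\{r_k/4\leq|x|\leq r_k\}$ for $0\leq k<k_0$, and $Z_{k_0}=\{|x|\leq r_{k_0}\}$. For $w\in C^\alpha(\bar B_{2\rho})$ we define
\begin{equation*}
\|w\|:=\sup|w|+\sum_{k=0}^{k_0}r_k^\alpha[w]_{\alpha,Z_k}.
\end{equation*}
Then $\|ww'\|\leq\|w\|\|w'\|$, composition with a Lipschitz function multiplies the sum by at most the Lipschitz constant, and
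\begin{equation}\label{compare}
\|w\|\leq C\|w\|_{C^\alpha},\qquad\|w\|_{C^\alpha}\leq C\rho^{-1/4}\|w\|,\qquad\|\varphi\|\leq C\delta.
\end{equation}
The last bound holds because $k_0\leq C\Lambda$ and each term of the sum is at most $C\delta/\Lambda$. Let $\Gamma$ be the fundamental solution of the Laplacian on $\R^n$, and put $Tw:=\nabla^2(\Gamma*w)$.

\begin{Lemma}\label{cz}
If $w$ vanishes outside $B_\rho$, then $\|Tw\|+\sup_{\R^n}|Tw|\leq C\|w\|$.
\end{Lemma}
\begin{proof}
Let $\eta$ be a cutoff function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put $\eta_k=\eta(\cdot/r_k)$ for $k\leq k_0$, and $\eta_{k_0+1}=0$. If $c_k$ is a value of $w$ on $Z_k$, then
\begin{equation*}
w=\sum_{k=0}^{k_0}(\eta_k-\eta_{k+1})(w-c_k)+c_0\eta_0+\sum_{k=1}^{k_0}(c_k-c_{k-1})\eta_k.
\end{equation*}
Consecutive sets $Z_k$ overlap. So $w=\sum w_k$, where $w_k$ is supported in $B_{r_k}$ and the numbers $m_k:=\sup|w_k|+r_k^\alpha[w_k]_\alpha$ satisfy $\sum m_k\leq C\|w\|$. The Schauder estimate and the decay of the kernel give $|Tw_k|\leq Cm_k$ and
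\begin{equation*}
r_j^\alpha[Tw_k]_{\alpha,Z_j}\leq Cm_k\min\{(r_j/r_k)^\alpha,(r_k/r_j)^n\}.
\end{equation*}
The lemma follows by summing over $j$ and $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pde}]
It suffices to consider $0\leq\lambda\leq2\Lambda\rho^2$. We use the standard $L^p$ and Schauder estimates of \cite{GT}.

\smallskip\noindent
1. \textit{The equation in the slice.} Let $f$ vanish outside $B_\rho$, with $\|f\|\leq1$, so that $\|f\|_{L^{2n}}\leq C\rho^{1/2}\|f\|$. The implicit function theorem in $W^{2,2n}\subset C^{1,1/2}$ gives a unique small solution $U=\mathcal U_\lambda(f)$ of
\begin{equation}\label{slice}
\Theta(0;\lambda+U,z,\nabla U,\nabla^2U)=\vartheta(\lambda,z)-f,
\end{equation}
and $\mathcal U_\lambda(0)=0$. If $U'=\mathcal U_\lambda(f')$ and $\tilde f=f-f'$, then
\begin{equation}\label{W2p}
\|U-U'\|_{W^{2,2n}}\leq C_*\rho^{1/2}\|\tilde f\|.
\end{equation}
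By (\ref{compare}) and the Schauder estimate, $\|U'\|_{C^{2,\alpha}}\leq C_*\rho^{-1/4}$. Subtracting the two equations, and writing $a=a(\lambda+U,z,\nabla U)$, we find
\begin{equation*}
\|a:\nabla^2(U-U')-\tilde f\|_{C^\alpha}\leq C_*\rho^{1/4}\|\tilde f\|.
\end{equation*}
Let $\zeta$ be a fixed cutoff function in the coordinate ball, equal to $1$ near $x_0$, and put $N\tilde f:=\zeta\,\Gamma*\tilde f$. The last estimate also holds with $N\tilde f$ in place of $U-U'$. Indeed, $a$ differs from $a(0,x,0)=I+O(|x|)$ by $O(\rho^{1/2})$ in $C^\alpha$, while $T\tilde f$ has $C^\alpha$ norm $O(\rho^{-1/4}\|\tilde f\|)$ and decays like $(\rho/|x|)^n\|\tilde f\|$. The Schauder estimate now yields
\begin{equation}\label{flat}
\|U-U'-N\tilde f\|_{C^{2,\alpha}(\Sigma)}\leq C_*\rho^{1/4}\|\tilde f\|.
\end{equation}
In particular $\|\nabla^2(U-U')\|\leq C\|\tilde f\|$ for large $\Lambda$, by Lemma \ref{cz}.

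\smallskip\noindent
2. \textit{Existence.} By (\ref{W}), the function $U=\mathcal U_\lambda(f)$ solves $(*)$ precisely if
\begin{equation}\label{fix}
f=\varphi\,W(\varphi;\lambda+U,x,\nabla U,\nabla^2U).
\end{equation}
In the norm $\|\cdot\|$, the arguments $(\lambda+U,x,\nabla U)$ have size $O(\rho^{1/2})$, and their Lipschitz constant as functions of $f$ is $O(\rho^{1/2})$. So for large $\Lambda$ the constants $C_*$ play no role. The right hand side of (\ref{fix}) then has norm at most $C\delta$ and Lipschitz constant at most $C\delta$ on a ball $\{\|f\|\leq c\}$. For small $\delta_0$ it has a unique fixed point there, with $\|f\|\leq C\delta$. The fixed point vanishes for $\lambda\geq\Lambda\rho^2$. For fixed $\rho$ our norm is equivalent to the $C^\alpha$ norm, so the implicit function theorem and elliptic regularity show that $U$ is smooth in $(\lambda,z)$.

Statement $(i)$ and the upper bound in $(ii)$ follow from (\ref{W2p}) and (\ref{flat}). For the lower bound let $W_0\geq0$ be the value of $W$ at the origin. By (\ref{fix}) we have $\|f-W_0\varphi\|\leq C\delta^2$, and hence
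\begin{equation*}
|\nabla^2U-W_0T\varphi|\leq C\delta^2\quad\text{where }\zeta=1.
\end{equation*}
The function $\varphi$ is radial. If $\bar\varphi(r)\geq0$ is its mean over $B_r$, then the eigenvalues of $T\varphi$ are $\bar\varphi/n$ and $\bar\varphi/n-(\bar\varphi-\varphi)$. Since $|r\partial_r\varphi|\leq C\delta/\Lambda$, we have $\bar\varphi-\varphi\leq C\delta/\Lambda$. This proves $(ii)$.

\smallskip\noindent
3. \textit{The linearised equation.} Differentiating $(*)$ in $\lambda$ gives
\begin{equation}\label{lin}
\tilde{\mathcal L}\dot U=q+\partial_s\vartheta-\Theta_s,\qquad\tilde{\mathcal L}:=-(a+B):\nabla^2+\Theta_p\cdot\nabla+\Theta_s,
\end{equation}
where $q:=-\Theta_\tau\dot\varphi$ and $B:=-\varphi W_Q$. Both $q$ and $B$ vanish outside $B_\rho$, and $\|B\|\leq C\delta$. On each ball $B_{d/2}(x)$, where $d=d(x)$, we have
\begin{equation}\label{q}
|B|+d^\alpha[B]_\alpha\leq C\delta,\qquad|q|+d^\alpha[q]_\alpha\leq\frac{C\delta}{\Lambda^2d^2}.
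\end{equation}
By Lemma \ref{cz} there is a unique $w$, vanishing outside $B_\rho$, with $w+B:Tw=-q$. The function $V:=\Gamma*w$ solves the model problem $-(I+B):\nabla^2V=q$ on $\R^n$. We claim that on $B_1$
\begin{equation}\label{V}
d|\nabla V|+d^2|\nabla^2V|\leq\frac{C\delta}\Lambda,\qquad|V|\leq\frac{C\delta}{\Lambda}(1+|\log d|).
\end{equation}

If $n\geq3$, then $T$ is bounded in the scale invariant H\"older norm with weight $d^{-2}$, because $2<n$. By (\ref{q}) and the Neumann series, $w$ and $Tw$ are $O(\delta\Lambda^{-2}d^{-2})$. Then (\ref{V}) follows by integrating against $\Gamma$ and $\nabla\Gamma$.

If $n=2$ this weight is critical, and we argue by duality. Given $\xi\in C^\alpha(\bar B_{2\rho})$, Lemma \ref{cz} lets us solve $\xi'+\sum_{i,j}T_{ij}(B^{ij}\xi')=\xi$ with $\|\xi'\|\leq2\|\xi\|$. Each $T_{ij}$ is symmetric, so
\begin{equation}\label{dual}
\Bigl|\int w\xi\Bigr|=\Bigl|\int q\xi'\Bigr|\leq2\|q\|_{L^1}\|\xi\|\leq\frac{C\delta}{\Lambda}\|\xi\|.
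\end{equation}
Let $r\geq\rho^{3/2}$, and let $m$ be supported in $B_r$, with mean zero and $|m|\leq r^{-2}$. Then $\xi=\Gamma*m$ satisfies $|\xi|\leq C$ and $|\nabla\xi|\leq Cr/(r+|x|)^2$, so that $\|\xi\|\leq C$. Since $\int Vm=\int w\xi$, the mean oscillation of $V$ on $B_r$ is at most $C\delta/\Lambda$. We take $r=2d(x)$ and apply the interior Schauder estimate on $B_{d/2}(x)$ to $V$ minus its mean, using (\ref{q}). This gives the first part of (\ref{V}). Taking $\xi=\Gamma(x-\cdot)$ in (\ref{dual}) gives $|V(x)|\leq C\delta/\Lambda$ for $|x|=1$, and the second part follows by integration.

\smallskip\noindent
4. \textit{Proof of $(iii)$.} Let $p=4n/7$, so that $1<p<n$ and $W^{2,p}\subset C^{0,1/4}$. We first note that for large $\Lambda$ and all $u$,
\begin{equation}\label{inv}
\|u\|_{W^{2,p}}\leq C_*\|\tilde{\mathcal L}u\|_{L^p}.
\end{equation}
To see this, observe that the coefficients of $\tilde{\mathcal L}$ are bounded and converge to those of $\mathcal L$ locally uniformly away from $x_0$. Near $x_0$ the principal coefficients are within $C\delta$ of the identity. So for small $\delta_0$ the estimate holds with $C_*\|u\|_{L^p}$ added on the right. If this term could not be removed, a weak limit would give a nonzero element of the kernel of $\mathcal L$.

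We apply (\ref{inv}) to $u:=\dot U-\zeta V$. By (\ref{W2p}) we have $\|\partial_s\vartheta-\Theta_s\|_{L^p}\leq C_*\rho^{1/2}$ and $|a-I|\leq C_*(|x|+\rho^{1/2})$. Hence (\ref{lin}) and (\ref{V}) give
\begin{equation*}
\|\tilde{\mathcal L}u\|_{L^p}\leq C_*\rho^{1/2}+\frac{C_*}{\Lambda}\Bigl\|\frac1d+\frac{\rho^{1/2}}{d^2}\Bigr\|_{L^p(B_1)}\leq\frac{C_*}\Lambda,
\end{equation*}
because $\|d^{-2}\|_{L^p}\leq C\rho^{-3/8}$. Thus $\|u\|_{C^{0,1/4}}\leq C_*/\Lambda$. Together with (\ref{V}) this shows that $|\dot U|\leq C\delta+C_*/\Lambda\leq1/2$.

Finally let $x\in B_\rho$. The oscillation of $\dot U$ on $B_{d/2}(x)$ is at most $C\delta/\Lambda+C_*\rho^{1/4}$. When this ball is rescaled to unit size, the lower order coefficients of (\ref{lin}) tend to zero in $C^\alpha$. The interior Schauder estimate and (\ref{q}) therefore give $d|\nabla\dot U|\leq C\delta/\Lambda+C_*\rho^{1/4}$, and the last term is negligible for large $\Lambda$.
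\end{proof}

\section{The deformed slice}\label{s5}
By Proposition \ref{pde}$(iii)$ the graphs $\tilde\Sigma_\lambda:=\{s=\lambda+U\}$ form a foliation. They agree with the level sets of $s$ for $\lambda\geq\Lambda\rho^2$. Let $\tilde E_\lambda$ be the closed exterior of $\tilde\Sigma_\lambda$ in $M$. We regard $\lambda$, $\varphi$ and the null normal $l$ of the leaves as defined on the foliated part of $\tilde E_0$, and extend $\varphi$ by zero. For $0\leq\sigma\leq1$ we define
\begin{equation*}
\Phi_\sigma:\tilde E_0\to L,\qquad\Phi_\sigma(y):=\exp_y(-\sigma\varphi(y)\,l(y)).
\end{equation*}
The exterior of the new horizon will be $E':=\Phi_1(\tilde E_0)$. Throughout this section $\delta_0$ is small and $\Lambda$ is large.

\begin{Lemma}\label{spacelike}
Each $\Phi_\sigma$ is a spacelike immersion.
\end{Lemma}
\begin{proof}
We need only consider points where $\varphi>0$. Let $\Psi(\tau,s,x,p)$ be the point reached from $(s,x)\in M$ by following the null normal of the plane $ds=p\cdot dx$ into the past for parameter $\tau$. We write $l=-\partial_\tau\Psi$. Let $J_i$ and $J_0$ be the derivatives of $\Psi(\tau,\lambda+U,x,\nabla U)$ in $x^i$ and $\lambda$ at fixed $\tau$, evaluated at $\tau=\sigma\varphi$. Put $\psi:=1+\dot U$.

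These are Jacobi fields of variations through null geodesics, so their products with $l$ do not depend on $\tau$. Hence $h(J_i,l)=0$ and $\omega:=h(J_0,l)\in[1/3,2]$. By Lemma \ref{contact} and Proposition \ref{pde}, the matrix $G_{ij}:=h(J_i,J_j)$ is within $C\delta$ of the identity.

We have $J_0=\psi\,\partial_s\Psi+\psi_k\,\partial_{p_k}\Psi$, where subscripts on $\psi$ and $\varphi$ denote $x$-derivatives. Write $\partial_s\Psi=Z+Z^jJ_j$ with $Z$ orthogonal to all $J_j$. Then $|Z^j|\leq C_*$. Also $h(Z,Z)\geq c_*-C_*\tau$, because $M$ is spacelike. The Jacobi field $\partial_{p_k}\Psi$ is orthogonal to $l$ and vanishes at $\tau=0$. Modulo $l$, its initial derivative tends to the $k$th unit vector as $\Lambda\to\infty$. So
\begin{equation*}
\partial_{p_k}\Psi=\tau(P^{kj}J_j+P^kl),\qquad|P^{kj}|\leq C,\quad|P^k|\leq C_*.
\end{equation*}
The image of $d\Phi_\sigma$ is spanned by $X_i=J_i-\sigma\varphi_il$ and $J_0-\sigma\dot\varphi l$. Subtracting $\beta^jX_j$ from the latter, where $\beta^j:=\psi Z^j+\tau\psi_kP^{kj}$, leaves
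\begin{equation*}
X_0=\psi Z+\sigma(-\dot\varphi+\beta^j\varphi_j+\varphi\psi_kP^k)\,l.
\end{equation*}
Now $h(X_i,X_j)=G_{ij}$ and $h(X_0,X_i)=-\sigma\omega\varphi_i$. The Gram matrix is therefore positive definite if and only if
\begin{equation*}
\psi^2h(Z,Z)+2\sigma\omega(-\dot\varphi+\beta^j\varphi_j+\varphi\psi_kP^k)-\sigma^2\omega^2G^{ij}\varphi_i\varphi_j>0.
\end{equation*}
The left hand side is at least
\begin{equation*}
\frac{c_*}4+\sigma\Bigl(\frac23|\dot\varphi|-C|\nabla\varphi|^2-C\varphi|\nabla\varphi||\nabla\psi|-C_*\bigl(|\nabla\varphi|+\varphi+\varphi|\nabla\psi|\bigr)\Bigr).
\end{equation*}
We use (\ref{mu}), Proposition \ref{pde}$(iii)$, and the bounds $\varrho\leq\rho$ and $d\geq\max(|x|,\rho^{3/2})$. The five error terms are then bounded by $|\dot\varphi|$ multiplied by
\begin{equation*}
C\delta,\qquad C\delta^2,\qquad C_*\Lambda\rho,\qquad C_*\Lambda^2\rho^2,\qquad C_*\Lambda\rho^{1/2},
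\end{equation*}
respectively. So the expression is positive.
\end{proof}

For $y\in\tilde\Sigma_\lambda$ let $\gamma_y$ be the geodesic with $\gamma_y(t_1)=y$ and $\gamma_y'(t_1)=l(y)$. By Proposition \ref{pde}$(i)$, $(ii)$ and Lemma \ref{contact}, there is a uniform $C_1$ such that, with $t_0':=t_0+C_1\delta^2<t_1-\delta$,
\begin{equation}\label{touch}
J^+(\gamma_y(t_0'))\cap\tilde E_\lambda=\{y\}\qquad\text{whenever }y\in\tilde\Sigma_\lambda\text{ and }\varphi(y)>0.
\end{equation}
Indeed, a sequence of counterexamples with $\Lambda\to\infty$ would contradict that lemma.

\begin{Lemma}\label{acausal}
The map $\Phi_1$ is an embedding, and $E'$ is acausal.
\end{Lemma}
\begin{proof}
Call $(y_1,y_2)$ a \textit{causal pair} for $\sigma$ if $y_1\neq y_2$ and $\Phi_\sigma(y_2)\in J^+(\Phi_\sigma(y_1))$. In that case $y_2\in J^+(\Phi_\sigma(y_1))$. As $M$ is acausal, $\varphi(y_1)>0$, and then (\ref{touch}) gives $\lambda(y_2)<\lambda(y_1)$. So $y_1$ is an interior point of $\tilde E_0$. Moreover $\Phi_\sigma(y_1)\neq\Phi_\sigma(y_2)$, since otherwise $(y_2,y_1)$ would also be a causal pair.

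Let $I$ be the set of those $\sigma$ that admit no causal pair. It contains $0$. To see that $I$ is open, suppose that there are causal pairs for $\sigma_k\to\sigma\in I$. They stay in a compact set, and the causal relation is closed, so along a subsequence both points converge to the same limit. By strong causality the directions of the corresponding secants subconverge to a causal vector. This vector is tangent to $\Phi_\sigma$, which contradicts Lemma \ref{spacelike}.

If $\sigma\in\bar I$, then the image of $\Phi_\sigma$ is achronal, because the chronological relation is open. Suppose that $(y_1,y_2)$ is a causal pair for $\sigma$. The causal curve from $\Phi_\sigma(y_1)$ to $\Phi_\sigma(y_2)$ is nonconstant and starts at an interior point of a spacelike hypersurface. It therefore enters the chronological future of that hypersurface, which contradicts achronality. So $I$ is closed, and $1\in I$. Finally, $\Phi_1$ is proper because it is the identity outside a compact set.
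\end{proof}

By Lemma \ref{ext}, $E'$ lies in a slice $M'$ that agrees with $M$ outside a compact set. The set $D':=\overline{M'\setminus E'}$ is a smooth compact domain with boundary $\Sigma':=\Phi_1(\tilde\Sigma_0)$.

\begin{Lemma}\label{outermost}
The surface $\Sigma'$ is a nondegenerate apparent horizon of $M'$.
\end{Lemma}
\begin{proof}
The leaf $\Sigma'_\lambda:=\Phi_1(\tilde\Sigma_\lambda)$ is a section of the outgoing null hypersurface of $\tilde\Sigma_\lambda$. Since $\omega>0$, the generator $l$ is its outgoing normal in $M'$. By $(*)$ its expansion is $\vartheta(\lambda,\cdot)$. Hence $\Sigma'$ is a strictly stable MOTS, $D'$ is trapped, and $\theta^+>0$ on $\Sigma'_\lambda$ for $0<\lambda<s_0$. We must show that every trapped set $Y\subset M'$ lies in $D'$.

By (\ref{W}) and $(*)$ we have $\theta^+\leq0$ on $\tilde\Sigma_0$. So the domain bounded by $\tilde\Sigma_0$ is contained in $D$, and (\ref{touch}) shows that $J^+(\Sigma')\cap M\subset D$. We claim that the compact set
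\begin{equation*}
Y^*:=D\cup\bigl(J^+(Y\cap E')\cap M\bigr)
\end{equation*}
is trapped in $M$. Otherwise there is a piece through some $x\in Y^*$ with $\theta^+(x)>0$ and outer side disjoint from $Y^*$. Since $D$ is trapped, $x\notin D$. Choose $y\in Y\cap E'\cap J^-(x)$. Then $y\notin\Sigma'$, so $M'$ coincides near $y$ with $E'\subset J^-(M)$. Lemma \ref{transport}$(ii)$ now gives a piece through $y$ with $\theta^+(y)>0$ and outer side disjoint from $Y$. This is impossible, and the claim follows.

Thus $Y^*=D$. If $\Phi_1(y)\in Y$, it follows that $y\in D$, and so $\lambda(y)\leq\Lambda\rho^2$. If the maximum of $\lambda$ on $Y\cap E'$ were positive, the corresponding leaf $\Sigma'_\lambda$ would contradict the fact that $Y$ is trapped. Hence $Y\subset D'$.
\end{proof}

We summarise the construction in a form that can be iterated.

\begin{Proposition}[One step]\label{step}
Let $M$ have a nondegenerate apparent horizon $\Sigma$. Let $\gamma^i:[t_0^i,t_1^i]\to L$, $1\leq i\leq m$, be disjoint contact rays of its exterior, with $\gamma^1\in\mathcal G$. Let $0<\delta\leq\delta_0$, and let $\varepsilon>0$ be small. Then there is a slice, equal to $M$ outside a compact set, with a nondegenerate apparent horizon $\Sigma'$ such that:
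\begin{enumerate}
\item[$(i)$] $\Sigma'$ is within Hausdorff distance $\varepsilon$ of $\Sigma\cup\gamma^1([t_1^1-\delta,t_1^1])$.
\item[$(ii)$] The exterior of $\Sigma'$ has contact rays that are $\varepsilon$-close in $C^1$ to the restriction of $\gamma^1$ to $[t_0^1+C_1\delta^2,t_1^1-\delta]$, and to the restrictions of $\gamma^i$ to $[t_0^i+\varepsilon,t_1^i]$ for $i\geq2$.
\end{enumerate}
The constants $\delta_0$ and $C_1$ do not depend on $M$.
\end{Proposition}
\begin{proof}
Apply the construction to $\gamma=\gamma^1$ with $\Lambda$ large. Statement $(i)$ follows from Proposition \ref{pde}$(i)$, since at $\lambda=0$ the function $\varphi$ is supported in $B_\rho$ and takes all values in $[0,\delta]$.

For $(ii)$ let $y^i$ be the point of $\tilde\Sigma_0$ over $\gamma^i(t_1^i)$. We have $\varphi(y^1)=\delta$, and $\varphi(y^i)=0$ for $i\geq2$. There are contact rays of $\tilde E_0$ that end at the points $y^i$, start at the stated parameters, and converge to the $\gamma^i$. For $i=1$ this is (\ref{touch}). For $i\geq2$ it follows from Lemma \ref{contact}, because $U\to0$ in $C^2$ near $\gamma^i(t_1^i)$. If $\Phi_1(y)$ lies in the causal future of the initial point of the $i$th ray, then so does $y$, and hence $y=y^i$. So these rays, stopped at $\Phi_1(y^i)$, are contact rays of $E'$.
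\end{proof}

\section{Convergence of apparent horizons}\label{s6}
\begin{proof}[Proof of Theorem \ref{one}]
By the remarks at the start of Section \ref{s3}, there are finitely many disjoint contact rays $\gamma^i:[t_0^i,t_1^i]\to L$ and a number $\kappa>0$, with $3\kappa<t_1^i-t_0^i$, such that every point of $\mathcal K$ is within distance $\varepsilon/2$ of
\begin{equation*}
\Sigma\cup\bigcup_i\gamma^i([t_0^i+3\kappa,t_1^i]).
\end{equation*}
Let $\mathcal G$ consist of all subsegments of parameter length at least $\kappa$ of the null geodesics in a small closed $C^1$ neighbourhood of the $\gamma^i$. This determines $\delta_0$ and $C_1$. Choose $\delta\leq\min(\delta_0,\kappa)$ such that $C_1\delta(t_1^i-t_0^i)\leq\kappa/2$ for all $i$.

We apply Proposition \ref{step} repeatedly to the first ray, until its final parameter lies in $[t_0^1+2\kappa,t_0^1+3\kappa]$. We then treat the other rays in turn. The $i$th ray needs at most $(t_1^i-t_0^i)/\delta$ steps, and during these its initial parameter increases by at most $\kappa/2$. The total number of steps is bounded in advance, so we can make the sum of all the remaining errors as small as we like. The rays then stay disjoint and remain in $\mathcal G$, and every step is permitted. The final horizon is within Hausdorff distance $\varepsilon/2$ of a set $\Sigma\cup\bigcup_i\gamma^i([t^i,t_1^i])\subset\N(M)$, where $t^i\leq t_0^i+3\kappa$.
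\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_j$ be the given slices. We first show that $\N(M_j)$ converges to $\Hh$. Let $p\in\Hh$, and take a short timelike segment with $p$ in its interior. Its past endpoint is not in $\T$, and its future endpoint is. By Proposition \ref{indep}, for large $j$ the segment lies in $I^-(M_j)$ and passes from $J^-(E_j)$ into $\T_j$. It therefore meets $\N(M_j)$.

Conversely, $\N(M_j)\subset\overline\T$ and $\N(M_j)\cap\T_j=\emptyset$. By Proposition \ref{indep} again, all accumulation points of the sets $\N(M_j)$ lie in $\overline\T\setminus\T=\Hh$.

Now apply Theorem \ref{one} to $M_j$ with $\varepsilon=1/j$, taking for $\mathcal K$ the part of $\N(M_j)$ in the closed ball of radius $j$ about a fixed point. The resulting horizons converge to $\Hh$.
\end{proof}

\section{Applications}\label{s7}
\textbf{The area of apparent horizons.} Penrose's heuristic argument compares an apparent horizon with the final black hole by way of the event horizon. The hypersurface $\Hh$ provides such a comparison without cosmic censorship. Its sections enclose all trapped sets, and they bound the area of late apparent horizons from below.

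\begin{Corollary}
Let $M_j$ be an exhausting sequence of slices with nondegenerate apparent horizons $\Sigma_j$. Then for every slice $M$, the perimeter of $\T\cap M$ is at most $\liminf_{j}|\Sigma_j|$.
\end{Corollary}
\begin{proof}
Let $\Omega\subset M$ be precompact and open. For large $j$, each point of $\Omega$ on the boundary of $\T_j\cap M$ is reached from $\Sigma_j$ along a past directed generator with no earlier focal point. Along such a generator $\operatorname{tr}A\geq0$ by (\ref{ray}), so the area element is at most its value on $\Sigma_j$. By the area formula, the perimeter of $\T_j\cap M$ in $\Omega$ is at most $|\Sigma_j|$. The claim follows from Proposition \ref{indep} and the lower semicontinuity of perimeter.
\end{proof}

In particular, a bound of Penrose type for the areas $|\Sigma_j|$ is inherited by $\T\cap M$ for every slice $M$, whether or not the apparent horizon of $M$ is outer minimising.

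\medskip
\textbf{Event horizons.} In any spacetime in which $\Hh$ is the event horizon and the hypothesis of Theorem \ref{main} holds, we obtain more than Eardley conjectured. The event horizon is then the limit of a single sequence of MOTS, each of which is strictly stable and outermost in a smooth slice.

As an example, take a globally hyperbolic Vaidya spacetime whose mass function is nondecreasing, zero at early advanced times, and equal to a constant $m>0$ at late advanced times. Let $M$ be a spherically symmetric slice that crosses $r=2m$ in the Schwarzschild region. The sphere $r=2m$ is a strictly stable MOTS, and the spheres outside it have $\theta^+>0$. It is therefore a nondegenerate apparent horizon, and $\N(M)$ is the part of the event horizon in $J^-(M)$. Theorem \ref{one} gives the following.

\begin{Corollary}
In such a spacetime the event horizon is a limit of apparent horizons. In particular, there are slices whose apparent horizon passes arbitrarily close to the vertex of the event horizon, in the flat region.
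\end{Corollary}

By contrast, Ben-Dov \cite{BD} showed that surfaces on which both null expansions are negative do not in general reach the event horizon in the flat region. Our construction places no restriction on the ingoing expansion.

\end{document}
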